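\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\FF{\mathcal F}
\def\BB{\mathcal B}
\def\HH{\mathcal H}
\def\g{\mathfrak g}
\def\Ht{\widetilde H}
\def\ab{\mathrm{ab}}
\DeclareMathOperator{\Freq}{Freq}
\DeclareMathOperator{\Meas}{Meas}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Conf}{Conf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Frequencies of $p$-class Towers of Quadratic Function Fields of Fixed Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
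Let $p$ be an odd prime. Boston, Bush and Hajir found an explicit formula for a measure on $p$-groups with $g$ generators. They conjectured that it gives the frequency of each group as a $p$-class tower group, among real quadratic fields whose class group has $p$-rank $g$. Over $\F_q(t)$ this has been established for $q$ prime to $p$, in a double limit in which both $q$ and the genus grow. We show that the limit over the genus is unnecessary. In every fixed genus $n>g$, the frequency equals their formula up to $O(q^{-1/2})$, for all odd $q\not\equiv1\pmod p$, including the powers of $p$. The same holds for imaginary quadratic fields. In an appendix, we show that the range $n>g$ is best possible for every $g\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

The heuristics of Cohen and Lenstra predict how often a given abelian $p$-group, $p$ odd, is the $p$-class group of a quadratic field $K$. Boston, Bush and Hajir extended them to the Galois group $G_K$ of the maximal unramified $p$-extension of $K$, in \cite{BBH1} for imaginary fields and in \cite{BBH2} for real fields. They fix the number $g$ of generators and impose $g$ or $g+1$ random relations inverted by an involution. Their main theorem is a formula for the probability $\Meas_c(G)$ that the maximal $p$-class $c$ quotient of the resulting group is $G$. Their conjecture is that this number is also the frequency of $G$ among fields with $d(G_K)=g$.

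The theoretical evidence comes from quadratic extensions of $\F_q(t)$. Following Achter \cite{Ach} and Ellenberg, Venkatesh and Westerland \cite{EVW}, who treated class groups, the non-abelian moments were studied by Boston and Wood \cite{BW}, by Liu, Wood and Zureick-Brown \cite{LWZ}, and by Liu and Willyard \cite{LiW}. Landesman and Levy \cite{LL} obtained each moment for all sufficiently large fixed $q$. Sawin \cite{Sa} and Sawin and Wood \cite{SW} passed from moments to frequencies. When $q\equiv1\pmod p$, roots of unity change the distribution \cite{Liu,SW}. These results assume $p\nmid q$, and they reach the conjectured measure only as the genus tends to infinity. For $p\mid q$, the abelian problem is studied in \cite{AP,CEZ}.

Here we remove both restrictions. Let $\Freq_c^{n,q}(G)$ be the frequency of $G$ among the real (or imaginary) quadratic extensions of $\F_q(t)$ of genus $n$ with $d(G_K)=g$. Theorem~\ref{main} says that
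\[
\Freq^{n,q}_c(G)=\Meas_c(G)+O_{p,n,c}(q^{-1/2})\qquad\text{for every } n>g
\]
and every odd $q\not\equiv1\pmod p$, including $q=p^k$. Thus curves of genus $3$ already realize the whole measure for $g=2$, however large $c$ and $G$ may be. For $n<g$ there are no such fields, and for $n=g\ge2$ the statement is false (Theorem~\ref{sharp}). We do not prove the conjecture over $\Q$, nor over $\F_q(t)$ with $q$ fixed.

As in the earlier work, the proof counts components of Hurwitz spaces. The usual tool is the Conway--Parker theorem \cite{FV}, which requires the genus to be large compared with the group. This cannot suffice in fixed genus $n$, because isolating the fields of rank $g$ involves groups of every rank up to $n$. We determine the components in the range that is needed. For $p\nmid q$ we use the pro-$p$ closure of the braid group (compare \cite{BE}) and Johnson homomorphisms. For $p\mid q$ we degenerate to nodal curves.

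The paper is arranged as follows. Section~2 recalls the measures and classifies braid orbits. Section~3 treats Hurwitz schemes in all odd characteristics. Section~4 contains the main theorem, and a version that is uniform in the genus. The Appendix deals with $n=g$.

\section{$\sigma$-groups and braid orbits}

\subsection{Preliminaries}
Fix an odd prime $p$. Subgroups of pro-$p$ groups are understood to be closed. We write $d(G)$ for the generator rank, $\Phi(G)$ for the Frattini subgroup and $\gamma_k(G)$ for the lower central series. Put $P_0(G)=G$, $P_{c+1}(G)=[G,P_c(G)]P_c(G)^p$ and $G_c=G/P_c(G)$.

\begin{definition}
A \emph{$\sigma$-group} is a finitely generated pro-$p$ group $G$ with an automorphism $\sigma$ such that $\sigma^2=1$ and $\sigma$ inverts $G^{\ab}$. We write $\Epi_\sigma(G,H)$ for the set of equivariant surjections, and $\Ht$ for $H\rtimes\langle\sigma\rangle$. For any group with an action of $\sigma$, put $X(G)=\{s\in G\mid\sigma(s)=s^{-1}\}$.
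\end{definition}

We use the following standard facts \cite{BBH1,BW,PR}. Two $\sigma$-groups which are isomorphic as groups are equivariantly isomorphic. Under an equivariant surjection $G\to H$ of pro-$p$ groups, fixed elements lift to fixed elements and $X(G)$ maps onto $X(H)$. If $G$ is finite and the kernel is $N$, the fibers of $X(G)\to X(H)$ have size $|X(N)|$. For finite $H$, the involutions of $\Ht$ are the elements $x\sigma$ with $x\in X(H)$, and they are conjugate under $H$.

The letter $F$ always denotes a free pro-$p$ group on finitely many generators $x_i$, each inverted by $\sigma$.

\subsection{Measures on $p$-groups}
Put $u=1$ in the real case and $u=0$ in the imaginary case. Let $F$ have rank $g\ge1$. Then $\Meas_c(G)$ is the proportion of $v\in X(\Phi(F_c))^{g+u}$ for which the quotient of $F_c$ by the normal closure of $v$ is isomorphic to $G$. For $G=F/R$, let $h$ be the dimension of $R/R^p[F,R]P_c(F)$. Whenever $\Meas_c(G)\ne0$, the formula of \cite[Section~2.4]{BBH2} (see \cite{BBH1,BW} for $u=0$) reads
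\begin{equation}\label{formula}
\Meas_c(G)=\frac{p^{g(g+u)}}{|\Aut_\sigma(G)|\,|X(G)|^u}\cdot\frac{\eta_g\,\eta_{g+u}}{\eta_{g+u-h}},\qquad \eta_j=\prod_{k=1}^j(1-p^{-k}).
\end{equation}
If $G$ has $p$-class $c$, one sets $\Meas(G)=\Meas_{c+1}(G)$.

Let $\Omega_{g,c}$ be the finite set of isomorphism classes of $\sigma$-groups of rank $g$ and $p$-class at most $c$. The next lemma is a fixed-rank form of the moment computation in \cite{BW}.

\begin{lemma}\label{moments}
The function $\Meas_c$ is the unique solution $\mu$ of the linear system
\[
\sum_{G\in\Omega_{g,c}}\mu(G)\,|\Epi_\sigma(G,H)|=\frac{p^{gu}\,|\GL_g(\F_p)|}{|X(H)|^u}\qquad(H\in\Omega_{g,c}).
\]
\end{lemma}
\begin{proof}
Put $m=|X(\Phi(H))|=|X(H)|/p^g$. There are $|\GL_g(\F_p)|\,m^g$ equivariant surjections $F_c\to H$, and each kills a random $v$ with probability $m^{-(g+u)}$. So $\Meas_c$ is a solution. When the groups are ordered by size, the matrix of the system is triangular with nonzero diagonal.
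\end{proof}

\subsection{Lifting to a free group}
Fix $n\ge2$ and let
\[
\Delta=\langle t_1,\dots,t_{2n+2}\mid t_i^2=1,\ t_1\cdots t_{2n+2}=1\rangle .
\]
The words of even length form the fundamental group of a closed hyperelliptic surface of genus $n$. For a finite $\sigma$-group $H$, an \emph{$H$-tuple} is a surjection $\rho:\Delta\to\Ht$ taking each $t_i$ to an involution. The braid group $B_{2n+2}$ acts on $H$-tuples through the substitutions $(t_i,t_{i+1})\mapsto(t_it_{i+1}t_i,\,t_i)$, and conjugate tuples lie in the same orbit \cite{FV}. The image of the fundamental class of the surface is a braid invariant
\[
\omega(\rho)\in H_2(H,\Z)^\sigma .
\]
This is a form of the usual lifting invariant.

Let $\pi$ be the pro-$p$ completion of the even subgroup of $\langle t_1,\dots,t_{2n+1}\mid t_i^2=1\rangle$. That subgroup is the fundamental group of a surface of genus $n$ with one boundary curve. The boundary is $\zeta=\tau^2$, where $\tau=t_1\cdots t_{2n+1}$, and $\zeta=\prod_{j=1}^n[a_j,b_j]$ for suitable free generators $a_j,b_j$. Let $\sigma$ act on $\pi$ as conjugation by the involution $\tau\zeta^{-1/2}$. Then $\pi$ is a $\sigma$-group, and $\sigma$ fixes $\zeta$. The $H$-tuples with $\rho(t_{2n+2})=\sigma$ correspond to the elements of $\Epi_\sigma(\pi,H)$ that kill $\zeta$. Since $\pi$ is free on elements of $X(\pi)$, equivariant homomorphisms from $\pi$ lift along equivariant surjections.

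Put $M=\pi^{\ab}$, with its intersection form $\langle a_j,b_j\rangle=1$. Let $\BB$ be the closure of the image of $B_{2n+1}$ in $\Aut(\pi)$. Braids fix $\tau$, so $\BB$ fixes $\zeta$ and commutes with $\sigma$. By A'Campo \cite{AC}, the image of $B_{2n+1}$ in $\Sp_{2n}(\Z)$ contains the level $2$ subgroup. Hence $\BB\to\Sp(M)$ is onto.

\begin{lemma}\label{lift}
Let $N\subseteq\Phi(F)$ be a $\sigma$-stable normal subgroup of $F$, and let $\rho\in\Epi_\sigma(\pi,F)$. Suppose $r\in F$ is fixed by $\sigma$ and $r\equiv\rho(\zeta)\bmod[F,N]$. Then there is $\rho'\in\Epi_\sigma(\pi,F)$ with $\rho'\equiv\rho\bmod N$ and $\rho'(\zeta)=r$.
\end{lemma}
\begin{proof}
Put $N_1=N$, $N_{i+1}=[F,N_i]N_i^p$ and $E_i=[F,N_i]$. The commutator induces an equivariant surjection
\[
F/\Phi(F)\otimes N_i/N_{i+1}\longrightarrow E_i/E_{i+1}.
\]
In particular $N_i$ commutes with $\Phi(F)$ modulo $E_{i+1}$.

Suppose $e=r\rho(\zeta)^{-1}$ lies in $E_i$. As $e$ is fixed by $\sigma$, its class comes from $F/\Phi(F)\otimes X(N_i/N_{i+1})$. As $\rho$ is onto, there is therefore a homomorphism $\delta:M\to X(N_i/N_{i+1})$ with
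\[
e\equiv\prod_j[\rho(a_j),\delta(b_j)]\,[\delta(a_j),\rho(b_j)]\bmod E_{i+1}.
\]
Lift the equivariant homomorphism $x\mapsto\delta(x)\rho(x)\in F/N_{i+1}$ to an equivariant $\rho':\pi\to F$. Then $\rho'\equiv\rho\bmod N_i$, and expanding the commutators gives $\rho'(\zeta)\equiv e\rho(\zeta)=r\bmod E_{i+1}$. Iterate and pass to the limit.
\end{proof}

\subsection{Johnson homomorphisms}
Write $L_k(V)$ for the degree $k$ part of the free Lie algebra on a free $\Z_p$-module $V$, so that $\gamma_k(\pi)/\gamma_{k+1}(\pi)=L_k(M)$. We identify $M\otimes L$ with $\Hom(M,L)$ by $(e\otimes w)(x)=\langle e,x\rangle w$. A map $\delta$ then corresponds to $\sum_j a_j\otimes\delta(b_j)-b_j\otimes\delta(a_j)$.

If $k\ge2$ and $\varphi\in\BB$ acts trivially on $\pi/\gamma_k(\pi)$, then $x\mapsto\varphi(x)x^{-1}$ defines an element of $M\otimes L_k(M)$. These elements form an $\Sp(M)$-stable $\Z_p$-submodule $\g_k$. We regard them as derivations of the free Lie algebra. Commutators in $\BB$ give $[\g_k,\g_l]\subseteq\g_{k+l-1}$; see \cite{Mo}.

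We recall the description of such derivations by trees. Let $T$ be a planar unitrivalent tree whose $k+1$ leaves $\ell$ carry labels $x_\ell\in V$. Taking $\ell$ as root turns the rest of $T$ into a Lie monomial $T_\ell$. Put
\[
\theta(T)=\sum_\ell x_\ell\otimes T_\ell\in V\otimes L_k(V).
\]
This is multilinear and respects the antisymmetry and Jacobi relations. So the $\theta(T)$ are spanned by the $\theta(e;x_1,\dots,x_k)$, attached to the trees which read $[x_1,[x_2,\dots,[x_{k-1},x_k]]]$ from a leaf labeled $e$. We need two known facts.
\begin{itemize}
\item[(T1)] The $\theta(T)$ span the kernel of the bracket $V\otimes L_k(V)\to L_{k+1}(V)$. Levine \cite{Le} proves this over $\Z$ for the free quasi-Lie algebra, which is the free Lie algebra once $2$ is invertible.
\item[(T2)] For $V=M$, we have $[\theta(T),\theta(T')]=\pm\sum_{\ell,\ell'}\langle x_\ell,x_{\ell'}\rangle\,\theta(T\cup_{\ell,\ell'}T')$, where the two trees are joined by gluing $\ell$ to $\ell'$ and erasing those two labels \cite{GL}.
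\end{itemize}

For the hyperelliptic Johnson homomorphism with rational coefficients, see \cite{LuW}. We need an integral statement that includes $p=3$.

\begin{lemma}\label{four}
If $T$ has four leaves labeled in $M$, then $\theta(T)\in\g_3$.
\end{lemma}
\begin{proof}
For $y,y'\in L_2(M)$, let $y*y'$ be the value of $\theta$ on the tree obtained by joining their roots, extended bilinearly. Let $S\subseteq M$ have a symplectic basis $e_i,f_i$, and put $y_S=\sum[e_i,f_i]$. From the definition, $y_S*y_S$ is the map $x\mapsto2[x_S,y_S]$, where $x_S$ is the orthogonal projection to $S$.

The square of the full twist on $3$ (resp.\ $5$) strands lifts to the Dehn twist about a curve bounding a subsurface of genus $1$ (resp.\ $2$). This twist conjugates the generators of the subsurface by the curve and fixes the complementary generators. It therefore contributes $\pm\frac12y_S*y_S$ to $\g_3$, where $S$ is the homology of the subsurface. By $\Sp(M)$-stability, $y_S*y_S\in\g_3$ for all $S$ of rank $2$ or $4$.

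By Nakayama's lemma, it suffices to show that an $\F_p$-valued linear form $\lambda$ on the span of the $\theta(T)$ vanishes if it kills these elements. Put $R(x,y,z,w)=\lambda([x,y]*[z,w])$, a $4$-linear form on $M/pM$. It is alternating in each pair and symmetric under exchange of the pairs.

Rank $2$ gives $R(x,y,x,y)=0$ whenever $\langle x,y\rangle\ne0$. As $p\ge3$, a quadratic form that vanishes off a hyperplane is zero. So $R(x,y,x,y)=0$ for all $x,y$. Polarizing gives $R(x,y,x,w)=0$, and $R$ is therefore alternating in all four variables.

Now let $\langle e,f\rangle\ne0$. Rank $4$ gives $R(e,f,e',f')=0$ for $e',f'\in\{e,f\}^\perp$ with $\langle e',f'\rangle\neq0$. By linearity in $f'$ this holds for all $e',f'\in\{e,f\}^\perp$. As $R$ is alternating, it holds for all $e',f'$. Linearity in $f$ then gives $R=0$.
\end{proof}

\begin{lemma}\label{trees}
Let $\alpha:M\to V$ be a surjection onto a free $\Z_p$-module of rank $d<n$, and let $k\ge3$ be odd. Then $(1\otimes\alpha)\g_k$ contains
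\[
Z_k=\ker\bigl(M\otimes L_k(V)\to L_{k+1}(V),\quad e\otimes w\mapsto[\alpha e,w]\bigr).
\]
\end{lemma}
\begin{proof}
The summand $\ker\alpha$ has rank greater than $n$, so it is not isotropic modulo $p$. Choose $a,b\in\ker\alpha$ with $\langle a,b\rangle=1$ and put $M'=\{a,b\}^\perp$. Then $\alpha(M')=V$.

Consider the elements $(1\otimes\alpha)\theta(e;x_1,\dots,x_k)$ with $e\in M$ and $x_i\in M'$. By (T1), their images under $\alpha\otimes1$ span $(\alpha\otimes1)Z_k$. Those with $e\in\ker\alpha$ equal $e\otimes[\alpha x_1,[\alpha x_2,\dots]]$, and so span $\ker\alpha\otimes L_k(V)$. Hence their span contains $Z_k$, and it suffices to show that they lie in $(1\otimes\alpha)\g_k$. We may assume $e\in\{a,b\}$ or $e\in M'$.

Let $N_m$ be the span of the $\theta(T)$ with labels in $M'\cup\{a,b\}$ and at least $m$ labels in $\{a,b\}$. Note that $1\otimes\alpha$ kills $N_2$. We claim that for odd $k\ge3$,
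\begin{equation}\label{claim}
\theta(a;x_1,\dots,x_k)\in\g_k+N_3 .
\end{equation}
For $k=3$ this is Lemma~\ref{four}. For $k\ge5$, bracket $\theta(a;x_3,\dots,x_k)$ with $\theta(a;x_1,x_2,b)\in\g_3$ and use (T2). Gluing $a$ to $b$ gives $\pm\theta(a;x_1,\dots,x_k)$. Every other nonzero term glues two labels from $M'$, and so lies in $N_3$. This bracket also maps $N_3$ into $N_3$, so \eqref{claim} follows by induction.

This settles $e=a$, and $e=b$ is symmetric. Let $e\in M'$ and $k\ge5$, and bracket with $\theta(e;x_1,x_2,b)$ instead. This maps $N_3$ into $N_2$, and it maps $\theta(a;x_3,\dots,x_k)$ to $\pm\theta(e;x_1,\dots,x_k)$ modulo $N_2$. So $\theta(e;x_1,\dots,x_k)\in\g_k+N_2$. For $k=3$, apply Lemma~\ref{four} directly.
\end{proof}

\subsection{Classification of orbits}

\begin{proposition}\label{torelli}
Let $F$ have rank less than $n$. Suppose $\rho,\rho'\in\Epi_\sigma(\pi,F)$ induce the same map $\alpha:M\to V=F^{\ab}$, and $\rho(\zeta)=\rho'(\zeta)$. Then $\rho'=\rho\varphi$ for some $\varphi\in\BB$ acting trivially on $M$.
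\end{proposition}
\begin{proof}
Suppose $\rho\equiv\rho'\bmod\gamma_k(F)$ with $k\ge2$. Then $\delta(x)=\rho'(x)\rho(x)^{-1}$ defines an equivariant homomorphism $M\to L_k(V)$. Now $\sigma$ acts by $-1$ on $M$ and by $(-1)^k$ on $L_k(V)$, so $\delta=0$ if $k$ is even. If $k$ is odd, the equation $\rho(\zeta)=\rho'(\zeta)$ modulo $\gamma_{k+2}(F)$ says
\[
\sum_j[\alpha a_j,\delta b_j]+[\delta a_j,\alpha b_j]=0,
\]
that is, $\delta\in Z_k$. In either case, by Lemma~\ref{trees} there is $\varphi_k\in\BB$, trivial on $\pi/\gamma_k(\pi)$, with $\rho\varphi_k\equiv\rho'\bmod\gamma_{k+1}(F)$. Replace $\rho$ by $\rho\varphi_k$ and continue. The product $\varphi_2\varphi_3\cdots$ converges in $\BB$ to the required element.
\end{proof}

The groups that we shall need are the finite $\sigma$-groups of the form
\begin{equation}\tag{$*$}
H=H'\times A,\qquad A\text{ elementary abelian},\qquad 1\le d(H')<n,\qquad d(H)\le n.
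\end{equation}
Every nontrivial finite $\sigma$-group of rank less than $n$ is of this form.

\begin{theorem}\label{orbits}
If $H$ satisfies $(*)$, then $\omega$ is a bijection from the set of braid orbits of $H$-tuples to $H_2(H,\Z)^\sigma$. The same is true for the $B_{2n+1}$-orbits of $H$-tuples with $\rho(t_{2n+2})=\sigma$.
\end{theorem}
\begin{proof}
Conjugating, we need only prove the second statement. For a minimal equivariant presentation $H=F/N$, Hopf's formula gives $H_2(H,\Z)=(N\cap[F,F])/[F,N]$. Here $\omega(\rho)$ is the class of $\tilde\rho(\zeta)$, for any lift $\tilde\rho:\pi\to F$ of $\rho$.

To prove surjectivity, represent a given class by a $\sigma$-fixed $r\in N\cap[F,F]$. Write its image in $L_2(F^{\ab})$ as $\sum_{i<j}c_{ij}[x_i,x_j]$. Define $M\to F^{\ab}$ by $a_i\mapsto x_i$ and $b_i\mapsto\sum_{j>i}c_{ij}x_j$ for $i\le d(H)$, and by $a_i,b_i\mapsto0$ for $i>d(H)$. An equivariant lift $\pi\to F$ sends $\zeta$ to $r$ modulo $\gamma_3(F)$. Lemma~\ref{lift}, applied to the subgroup $[F,F]$, gives a surjection sending $\zeta$ to $r$. Reduce it modulo $N$.

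To prove injectivity, let $(\rho_i,\chi_i):\pi\to H'\times A$, for $i=1,2$, have the same invariant. Now let $F$ have rank $d(H')$. By Lemma~\ref{lift}, we can lift the $\rho_i$ to $\tilde\rho_i\in\Epi_\sigma(\pi,F)$ with $\tilde\rho_1(\zeta)=\tilde\rho_2(\zeta)$. Let $\alpha_i:M\to F^{\ab}$ be the induced maps.

The coordinates of $\alpha_1$ and of $\alpha_2$ are two families in the symplectic module $M^*$. They have the same Gram matrix, because the images of $\zeta$ agree. Modulo $p$, adjoin the coordinates of $\chi_1$ and $\chi_2$. The enlarged families are linearly independent and again have the same Gram matrix, because the two invariants agree in $H_2(H/\Phi(H),\Z)$. Lift the coordinates of $\chi_1$ to $M^*$ arbitrarily. By linear independence we can lift those of $\chi_2$, one at a time, so that the Gram matrices agree over $\Z_p$.

Witt's theorem over $\Z_p$ now gives an element of $\Sp(M)$ carrying one family to the other. Lifting it to $\BB$, we may assume $\alpha_1=\alpha_2$ and $\chi_1=\chi_2$. Proposition~\ref{torelli} then carries $\tilde\rho_1$ to $\tilde\rho_2$ without changing $\chi_1$. Finally, $\BB$ and $B_{2n+1}$ have the same orbits on the finite set of tuples.
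\end{proof}

\section{Hurwitz schemes}

\subsection{Construction}
Let $q$ be an odd prime power. Let $\FF^{n,q}$ be the set of quadratic extensions $K/\F_q(t)$ of genus $n$ in which $\infty$ splits (if $u=1$) or ramifies (if $u=0$). Let $G_K$ be the Galois group of the maximal unramified pro-$p$ extension of $K$ in which the places above $\infty$ split completely. It is a $\sigma$-group, and it is a quotient of the geometric fundamental group of the curve.

Put $x=1/t$. Let $S$ be the scheme over $\Z[1/2]$ of nonzero polynomials $f(x)$ of degree at most $2n+2$ with $f(0)=u$. Viewing $f$ as a binary form of degree $2n+2$, we get a double cover $C_f:y^2=f$ of $\mathbb P^1$, with involution $\iota$ and base point $P=(0,u)$. It is reduced and connected, of arithmetic genus $n$. Let $S'\subset S$ be the locus where $C_f$ is smooth. Then $S'=\Conf_{2n+2}(\mathbb A^1)$ if $u=1$, and $S'=\mathbb G_m\times\Conf_{2n+1}(\mathbb A^1)$ if $u=0$. All fields in $\FF^{n,q}$ arise from the same number of points of $S'(\F_q)$.

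\begin{definition}
Let $H$ be a finite $\sigma$-group. An \emph{$H$-structure} on $C_f$ consists of a geometrically connected \'etale $H$-torsor $D\to C_f$, an extension of the action of $H$ to $\Ht$ with $\sigma$ lying over $\iota$, and a point $\tilde P$ of $D$ above $P$. If $u=0$, we require that $\sigma$ fix $\tilde P$.
\end{definition}

These objects have no automorphisms, so they form an \'etale sheaf $\HH$ on $S$. If $f\in S'(\F_q)$ defines $K$, the number of $H$-structures on $C_f$ over $\F_q$ is
\begin{equation}\label{dict}
|X(H)|^u\,|\Epi_\sigma(G_K,H)|.
\end{equation}
Indeed, after a place above $P$ is fixed in the tower, they correspond to surjections $G_K\rtimes\langle\sigma\rangle\to\Ht$. If $u=1$, then $\sigma$ may go to any of the $|X(H)|$ involutions. If $u=0$, we take $\sigma$ to generate the inertia group of the chosen place, and it must go to $\sigma$.

Let $S^\circ\subset S_{\F_p}$ be the open set where Frobenius is bijective on $H^1(C_f,\mathcal O)$. We allow singular curves here. In particular, $S^\circ$ contains all $f$ for which $C_f$ is nodal with rational components.

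\begin{lemma}
Over $S'[1/p]$ and over $S^\circ$, the sheaf $\HH$ is a finite \'etale cover.
\end{lemma}
\begin{proof}
Finite \'etale covers of a proper scheme over a henselian local ring are equivalent to those of its closed fiber. So the stalks of $\HH$ are the finite sets of $H$-structures on geometric fibers. It suffices to show that specialization induces isomorphisms on the pro-$p$ fundamental groups of the fibers. Over $S'[1/p]$ this is Grothendieck's specialization theorem \cite[X]{SGA}. Over $S^\circ$, specialization is surjective because the fibers are proper, connected and reduced \cite[X]{SGA}. The Artin--Schreier sequence gives $\dim H^1(C_f,\F_p)=n$ and $H^2(C_f,\F_p)=0$. So both pro-$p$ groups are free of rank $n$, and the surjection is an isomorphism.
\end{proof}

\subsection{Characteristic $p$}

\begin{theorem}\label{charp}
If $H$ satisfies $(*)$, then $\HH|_{S^\circ}$ is geometrically irreducible.
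\end{theorem}
\begin{proof}
We work over $\overline\F_p$. As $S^\circ$ is smooth and connected, it suffices to show that one fiber of $\HH$ lies in a single connected component.

\emph{Step 1: the fiber.} Choose distinct $r_0,\dots,r_n$, all nonzero except that $r_0=0$ if $u=0$. Put $\ell_i=1-x/r_i$, except that $\ell_0=x$ if $u=0$. Let $h=\prod\ell_i$. The curve $C_{h^2}$ consists of the two lines $y=\pm h$, meeting above the $r_i$. Given an $H$-structure, lift the line $y=h$ to $D$ through $\tilde P$. The point of this lift above $r_i$ is fixed by a unique involution $s_i\in\Ht$. One recovers $D$ from $\Ht\times\mathbb P^1$ by gluing $(\gamma,r_i)$ to $(\gamma s_i,r_i)$. So the fiber is the set of sequences $(s_0,\dots,s_n)$ of involutions generating $\Ht$, with $s_0=\sigma$ if $u=0$.

\emph{Step 2: two moves.} We claim that the following moves preserve the connected component:
\begin{itemize}
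\item[(i)] permuting $s_1,\dots,s_n$;
\item[(ii)] replacing $s_i$ by $s_js_is_j$, where $j\ne i$, and $i\neq0$ if $u=0$.
\end{itemize}
For (i), carry out the gluing of Step~1 over the connected space of all choices of $(r_1,\dots,r_n)$.

For (ii), fix $j$. Consider the conics $Q_\epsilon:w^2=\ell_j(\ell_j+\epsilon x^u)$ and the forms
\[
f_\epsilon=\ell_j(\ell_j+\epsilon x^u)\prod_{i\ne j}\ell_i^2 .
\]
Let $Y$ be the curve with coordinates $\epsilon$ and $w_i$, $i\ne j$, given by
\[
w_i^2=\ell_j(r_i)\bigl(\ell_j(r_i)+\epsilon r_i^u\bigr)\ne0,
\]
where $r_i^0=1$. The right sides are linear in $\epsilon$ with distinct roots, so $Y$ is irreducible. Over $Y$, the curve $C_{f_\epsilon}$ is $Q_\epsilon$ with each point $z_i=(r_i,w_i)$ glued to $\iota z_i$. In particular $f_\epsilon\in S^\circ$.

Let $s_j$ act on $Q_\epsilon$ by $\iota$, form the induced curve $\Ht\times^{\langle s_j\rangle}Q_\epsilon$, and glue $[\gamma,z_i]$ to $[\gamma s_i,z_i]$. Take $\tilde P=[1,(0,1)]$ if $u=1$. Take $\tilde P=[1,z_0]$ if $u=0$, with the convention $z_j=(r_j,0)$. This is a family of $H$-structures, and so a morphism $Y\to\HH$.

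At $\epsilon=0$ we have $w_i=\pm\ell_j(r_i)$, with independent signs. If $u=0$ and $j\neq0$, take the plus sign for $i=0$. The lifted line of Step~1 is then $[1,\{w=\ell_j\}]$. Its point above $r_i$ is $[1,z_i]$ for the plus sign and $[s_j,z_i]$ for the minus sign. The $i$th entry of the sequence is accordingly $s_i$ or $s_js_is_j$, and the $j$th entry is $s_j$. This proves the claim.

\emph{Step 3: the case $d=d(H)<n$.} We use the redundant generator argument familiar from Nielsen equivalence \cite{Du}. If $u=1$, simultaneous conjugation is a composite of moves, so we may always assume $s_0=\sigma$. The sequence then generates $\Ht$ if and only if the vectors $s_i\sigma$ span $H/\Phi(H)$. If $i\ge1$ and the other entries generate $\Ht$, then moves (ii) can replace $s_i$ by any involution.

Fix involutions $e_1,\dots,e_d$ such that the $e_i\sigma$ form a basis of $H/\Phi(H)$. Suppose $k\le d$ and $s_i=e_i$ for $1\le i<k$. Extend these $k-1$ vectors to a basis using later entries. As $n>d$, some later entry is not used. Move it to position $k$ and replace it by $e_k$. Continuing, we reach $(\sigma,e_1,\dots,e_d,\sigma,\dots,\sigma)$.

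\emph{Step 4: the case $d(H)=n$.} By $(*)$ we have $H=H''\times\langle z\rangle$, with $z$ of order $p$ and $d(H'')=n-1$. Step~3 for $H''$ brings any sequence to the form $(\sigma,z^{m_1}e_1,\dots,z^{m_{n-1}}e_{n-1},z^m\sigma)$, and necessarily $m\in\F_p^\times$. Conjugating the middle entries by powers of $s_ns_0=z^m$, we reach
\[
T_m=(\sigma,e_1,\dots,e_{n-1},z^m\sigma).
\]
One move takes $T_m$ to $T_{-m}$. Moves preserve, up to sign, the determinant of the vectors $s_1s_0,\dots,s_ns_0$ in $H/\Phi(H)$. So sequences with the same determinant up to sign lie in the same component.

Now an $H$-structure determines a generator of $\bigwedge^nH^1(C_f,\F_p)$. Let $\mathcal D\to S^\circ$ be the cover of such generators up to sign. By the last paragraph it remains to prove that $\mathcal D$ is connected. Restrict it to $f=f_4\,(\ell_1\cdots\ell_{n-1})^2$, where the quartic $f_4$ has three roots fixed and one varying, and $f_4(0)=u$. The normalization $E$ of $C_f$ is a quadratic twist of the Legendre family. The nodes contribute only quadratic characters to $H^1(C_f,\F_p)$. So $\mathcal D$ restricts to the cover of nonzero elements of $H^1(E,\F_p)$ up to sign. This is connected, because the monodromy of $H^1(E,\F_p)$ on the ordinary Legendre family is $\F_p^\times$ by Igusa's theorem \cite{Ig}.
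\end{proof}

\subsection{Counting points}

\begin{theorem}\label{average}
If $H$ satisfies $(*)$, then for every odd prime power $q$,
\[
\frac1{|\FF^{n,q}|}\sum_{K\in\FF^{n,q}}|\Epi_\sigma(G_K,H)|=\frac{|H_2(H,\Z)^\sigma[q-1]|}{|X(H)|^u}+O_{n,H}(q^{-1/2}).
\]
Moreover, if $q\not\equiv1\pmod p$, then $d(G_K)\le n$ for all $K\in\FF^{n,q}$.
\end{theorem}
\begin{proof}
Let $m$ be the number of Frobenius-stable geometric components of $\HH$, taken over $S'$ if $p\nmid q$ and over $S^\circ$ if $p\mid q$. By \eqref{dict} and the Lang--Weil estimate, for any finite $\sigma$-group $H$ the average is
\begin{equation}\label{LW}
m\,|X(H)|^{-u}+O_{n,H}(q^{-1/2}).
\end{equation}
The constant is independent of the characteristic, because the schemes are of finite type over $\Z$. For $p\mid q$ we have also used that $S'$ and $S^\circ$ differ by $O(q^{2n+1})$ points, each with boundedly many $H$-structures.

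If $p\mid q$, then $m=1$ by Theorem~\ref{charp}, as required.

Let $p\nmid q$. After the branch points are ordered, $S'$ has a relative normal crossings compactification, along which $\HH$ is tame by Abhyankar's lemma. So its components over $\overline\F_q$ correspond naturally to those over $\mathbb C$; see \cite[XIII]{SGA} and \cite[Section~7]{EVW}. Over $\mathbb C$ and for $u=1$, the components are the braid orbits of $H$-tuples. For $u=0$, they are the orbits on tuples with $\rho(t_{2n+2})=\sigma$ under $B_{2n+1}$ and conjugation by $\sigma$, the latter coming from the factor $\mathbb G_m$. By Theorem~\ref{orbits} they are indexed by $\omega$ in both cases.

Algebraically, $\omega$ is the pullback map
\[
H^2(H,\Q_p/\Z_p)\longrightarrow H^2(C_f,\Q_p/\Z_p)=\Q_p/\Z_p(-1)
\]
on geometric fibers. Thus it is a locally constant, Galois equivariant function with values in $H_2(H,\Z)(-1)$. Frobenius multiplies it by $q^{\pm1}$, so $m=|H_2(H,\Z)^\sigma[q-1]|$.

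Finally, $\Hom(G_K,\F_p)$ embeds in the Frobenius-fixed part of the geometric $H^1(C_f,\F_p)$. If $p\mid q$, the whole space has dimension at most $n$. If $p\nmid q(q-1)$, the fixed part is isotropic for the cup product, so it has dimension at most $n$.
\end{proof}

\section{Non-abelian frequencies}

\begin{definition}
Let $G$ be a finite $p$-group of rank $g$. Among the fields $K\in\FF^{n,q}$ with $d(G_K)=g$, let $\Freq_c^{n,q}(G)$ be the proportion with $G_K/P_c(G_K)\cong G$, and let $\Freq^{n,q}(G)$ be the proportion with $G_K\cong G$.
\end{definition}

The proof below shows that such fields exist for large $q$ in the stated range.

\begin{theorem}\label{main}
Let $p$ be an odd prime, $u\in\{0,1\}$ and $n>g\ge1$. Let $G$ be a finite $p$-group of rank $g$ and $p$-class at most $c$. As $q\to\infty$ through the odd prime powers with $q\not\equiv1\pmod p$,
\begin{align*}
\Freq_c^{n,q}(G)&=\Meas_c(G)+O(q^{-1/2}),\\
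\Freq^{n,q}(G)&=\Meas(G)+O(q^{-1/2}).
\end{align*}
The implied constants depend only on $p$, $n$ and $c$. In particular, every nonzero limiting frequency is given by \eqref{formula}.
\end{theorem}
\begin{proof}
Let $H\in\Omega_{g,c}$ and suppose $d(G_K)=g+m$, so that $m\le n-g$. An equivariant surjection $G_K\to H$ extends to one onto $H\times\F_p^j$ in $p^{gj}|\GL_j(\F_p)|\binom mj_p$ ways, where $\binom mj_p$ is the Gaussian binomial coefficient. The sum $\sum_j(-1)^jp^{j(j-1)/2}\binom mj_p$ is $1$ for $m=0$ and $0$ for $m>0$. Therefore, for every $K\in\FF^{n,q}$,
\begin{equation}\label{sieve}
\mathbf 1_{d(G_K)=g}\,|\Epi_\sigma(G_K,H)|=\sum_{j=0}^{n-g}\frac{(-1)^jp^{j(j-1)/2}}{p^{gj}\,|\GL_j(\F_p)|}\,|\Epi_\sigma(G_K,H\times\F_p^j)|.
\end{equation}
Since $g<n$, every group on the right satisfies $(*)$. Also $|X(H\times\F_p^j)|=p^j|X(H)|$. By Theorem~\ref{average}, the average of \eqref{sieve} over $\FF^{n,q}$ is
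\begin{equation}\label{kappa}
\frac{\kappa_n}{|X(H)|^u}+O(q^{-1/2}),\qquad\text{where}\quad
\kappa_n=\sum_{j=0}^{n-g}(-1)^j\beta_j,\quad \beta_j=\frac{p^{-(g+u)j}}{\prod_{i=1}^j(p^i-1)} .
\end{equation}
The $\beta_j$ decrease, with $\beta_0=1$ and $\beta_1\le1/6$, so $\kappa_n\ge5/6$.

The genus enters only through $\kappa_n$, which does not depend on $H$. Taking $H=\F_p^g$ shows that the proportion of fields of rank $g$ is
\[
\frac{\kappa_n}{p^{gu}\,|\GL_g(\F_p)|}+O(q^{-1/2}).
\]
Dividing \eqref{kappa} by this proportion gives
\[
\sum_{G\in\Omega_{g,c}}\Freq_c^{n,q}(G)\,|\Epi_\sigma(G,H)|=\frac{p^{gu}\,|\GL_g(\F_p)|}{|X(H)|^u}+O(q^{-1/2}).
\]
The first assertion follows by inverting the system in Lemma~\ref{moments}. (If $G$ admits no $\sigma$, both sides of the assertion vanish.) For the second, $G_K\cong G$ if and only if $G_K/P_{c+1}(G_K)\cong G$, and $\Meas(G)=\Meas_{c+1}(G)$.
\end{proof}

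\begin{example}
Take $p=3$ and $g=2$. By \cite[Section~2.5]{BBH2}, SmallGroup$(81,7)$ has measure $1664/6561$ in the real case. This is therefore its exact limiting frequency among the real quadratic fields of genus $3$ and $3$-class rank $2$, as $q$ grows through powers of $3$ or through odd $q\equiv2\pmod3$. The same value is obtained in every higher genus.
\end{example}

For real fields and $p\nmid q$, homological stability makes the convergence uniform, so that $n$ may vary with $q$ in any manner.

\begin{theorem}
Let $u=1$, and let $G$ have rank $g\geq 1$ and $p$-class at most $c$. As $q\to\infty$ through the odd prime powers with $p\nmid q(q-1)$,
\[
\sup_{n>g}\,\bigl|\Freq_c^{n,q}(G)-\Meas_c(G)\bigr|\longrightarrow0 .
\]
\end{theorem}
\begin{proof}
Fix a finite $\sigma$-group $H$. By \cite[Theorem~1.4.2]{LL}, there are constants $I,I'$ such that, for $2n+2>Ii+I'$, every component of $\HH|_{S'}$ over $\mathbb C$ has the same $i$th homology as $\Conf_{2n+2}$, with coefficients in $\Z[1/2p]$. Each component also has a cell model with at most $(2|H|)^{2n+2}$ cells. So its $i$th Betti number is at most $C^{i+1}$, with $C$ independent of $n$. The comparison in \cite[Section~7]{EVW} transfers this bound to $\overline\F_q$. By the trace formula and Deligne's bounds, the error in Theorem~\ref{average} is then uniform in $n$ for $q>4C^2$.

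For $m,J\ge1$ we have
\[
\Bigl|\sum_{j<J}(-1)^jp^{j(j-1)/2}\binom mj_p\Bigr|=p^{J(J-1)/2}\binom{m-1}{J-1}_p\le p^{J(J-1)/2}\binom mJ_p .
\]
So truncating \eqref{sieve} to $j<J$ causes an error no larger than its $J$th term. Put $\kappa_\infty=\lim\kappa_n\geq 5/6$. For $H\in\Omega_{g,c}$ and all $n\ge g+J$, the average of \eqref{sieve} is thus
\[
\kappa_\infty/|X(H)|+O(\beta_J)+O_J(q^{-1/2}),
\]
uniformly in $n$. As before, $\Freq_c^{n,q}(G)-\Meas_c(G)=O(\beta_J)+O_J(q^{-1/2})$ for these $n$. Theorem~\ref{main} covers the finitely many smaller $n$. Let $q\to\infty$ and then $J\to\infty$.
\end{proof}

\appendix
\section{The case $n=g$}

We show that the hypothesis $n>g$ cannot be weakened. The obstruction is a determinant on twisted cohomology, in the spirit of Morita's trace \cite{Mo}.

\begin{theorem}\label{sharp}
Let $p$ be odd, $u\in\{0,1\}$ and $n=g\ge2$. There are $c$ and $\varepsilon>0$ such that, for all large odd $q$ with $p\nmid q(q-1)$, some $G\in\Omega_{g,c}$ satisfies $|\Freq_c^{n,q}(G)-\Meas_c(G)|>\varepsilon$.
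\end{theorem}

Let $F$ have rank $n$ and put $W=F\rtimes\langle\sigma\rangle$. It is generated by the involutions $s_0=\sigma$ and $s_i=x_i\sigma$. Fix a surjection $\lambda:W\to Q$, where $Q$ is the Heisenberg group of order $p^3$ extended by $\sigma$. Let $U$ be an absolutely irreducible $p$-dimensional representation of $Q$ over $E=\Q_p(\mu_p)$. Twisting by the sign character if necessary, we may assume that the $(-1)$-eigenspace of $\sigma$ has dimension $e=(p+1)/2$. The central character shows that $U\not\cong U^*$. Cohomology of $W$ is continuous cohomology.

\begin{lemma}\label{det}
There is $\varphi\in\Aut(W)$, fixing $\sigma$ and with $\lambda\varphi=\lambda$, such that
\[
D(\varphi)=\det(\varphi\mid H^1(W,U))\big/\det(\varphi\mid H^1(W,U^*))
\]
is not a root of unity.
\end{lemma}
\begin{proof}
Evaluation at the $s_i$ identifies the cocycles with $\bigoplus_{i=0}^nU^{s_i=-1}$. Its dimension $(n+1)e$ exceeds $p$, so $H^1(W,U)\neq0$. Every class contains a cocycle vanishing at $s_0$. Hence for some $i\ge1$ the $i$th summand has nonzero image in $H^1(W,U)$. For $v$ in that summand, let $z_v$ be the corresponding cocycle.

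Put $N=\ker\lambda\cap\Phi(F)$. For $\nu\in N$, let $\varphi_\nu$ be the automorphism which conjugates $s_i$ by $\nu$ and fixes the other $s_j$. It fixes coboundaries, and $z(\nu s_i\nu^{-1})=z(s_i)+(1-s_i)z(\nu)$ for each cocycle $z$. So its determinant on $H^1(W,U)$ is $\det(1+A_\nu)$, where $A_\nu$ is the endomorphism $v\mapsto(1-s_i)z_v(\nu)$ of $U^{s_i=-1}$. Define $A'_\nu$ in the same way from $U^*$.

Both depend linearly on $\nu\in N^{\ab}\otimes E$. The map $\nu\mapsto A_\nu$ vanishes on all isotypic components except that of $U$, and $\nu\mapsto A'_\nu$ on all except that of $U^*$. Since $H^1(W,U)=\Hom_W(N^{\ab},U)$, the $U$-isotypic component is $U\otimes H^1(W,U)^*$. For $v\in U^{s_i=-1}$ we have $\operatorname{tr}A_{v\otimes\xi}=2\xi([z_v])$, which is not always zero. So the two traces are different linear forms, and some $\nu\in N$ has $\operatorname{tr}A_\nu\ne\operatorname{tr}A'_\nu$. Then
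\[
D(\varphi_{\nu^{p^m}})=1+p^m(\operatorname{tr}A_\nu-\operatorname{tr}A'_\nu)+O(p^{2m}).
\]
As $E$ has only finitely many roots of unity, this is not one of them for large $m$.
\end{proof}

\begin{lemma}\label{moved}
For some $c$, the automorphism $\varphi$ of Lemma~\ref{det} fixes no braid orbit of $F_c$-tuples.
\end{lemma}
\begin{proof}
Suppose not. Let $\hat\Delta$ be obtained from $\Delta$ by pro-$p$ completing its even subgroup. By compactness there are a surjection $\rho:\hat\Delta\to W$ taking the $t_j$ to involutions, and an element $\beta$ of the closure of $B_{2n+2}$ in $\Aut(\hat\Delta)$, with $\varphi\rho=\rho\beta$. Then $\beta$ fixes $\lambda\rho$ and is a limit of braids which do so. It acts on $H^1(\hat\Delta,U)=H^1(\Delta,U)$. We compute its determinant in two ways.

For a surjection $\mu:\Delta\to Q$ taking the $t_j$ to involutions, $H^1(\Delta,U)$ is the middle cohomology of
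\[
U\hookrightarrow Z_\mu=\bigoplus_jU^{\mu(t_j)=-1}\twoheadrightarrow U .
\]
Here $Z_\mu$ is the space of cocycles on the free product of the $\langle t_j\rangle$. The first map is the coboundary, and the second is evaluation at $t_1\cdots t_{2n+2}$. They are injective and surjective because $U$ has no invariants or coinvariants. Transporting a volume element of $U^{\sigma=-1}$ by $Q$ gives one on each $Z_\mu$, defined up to roots of unity in $E$. An elementary braid acts on two adjacent summands by
\[
(z,z')\mapsto\bigl(\mu(t_j)z'+(1+\mu(t_jt_{j+1}))z,\ z\bigr),
\]
so it respects these volume elements. A braid fixing $\mu$ acts trivially on the two outer copies of $U$. Its determinant on $H^1(\Delta,U)$ is therefore a root of unity in $E$. By continuity, the same holds for $\beta$.

On the other hand, $\dim H^1(\Delta,U)=(2n+2)e-2p=2\dim H^1(W,U)$, and likewise for $U^*$. Poincar\'e duality gives a perfect $\beta$-invariant pairing between $H^1(\Delta,U)$ and $H^1(\Delta,U^*)$. The subspaces $H^1(W,U)$ and $H^1(W,U^*)$, embedded by $\rho$, pair to zero because $H^2(W,E)=0$. By dimension, each is the annihilator of the other. Since $\beta$ acts on them as $\varphi$, its determinant on $H^1(\Delta,U)$ is $D(\varphi)$. This contradicts Lemma~\ref{det}.
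\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Take $c$ as in Lemma~\ref{moved} and $H=F_c$. The automorphism $\varphi$ acts on $\HH$ over $S'[1/p]$. It fixes no component over $\mathbb C$, hence none over $\overline\F_q$. As it commutes with Frobenius, the number $m$ of Frobenius-stable components is different from $1$.

Every $G_K$ has rank at most $n$, so only fields of rank $n$ contribute to the averages for $H$ and for $\F_p^n$. The first average is given by \eqref{LW}. The second is given by Theorem~\ref{average}, since $\F_p^n$ satisfies $(*)$. Dividing, we find
\[
\sum_{G\in\Omega_{g,c}}\Freq_c^{n,q}(G)\,|\Epi_\sigma(G,H)|=m\cdot\frac{p^{gu}\,|\GL_g(\F_p)|}{|X(H)|^u}+O(q^{-1/2}).
\]
By Lemma~\ref{moments}, the corresponding sum for $\Meas_c$ has $1$ in place of $m$. The theorem follows, because $|m-1|\ge1$ and $\Omega_{g,c}$ is finite.
\end{proof}

\end{document}
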